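\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\tri}{\mathcal{T}}
\newcommand{\blocks}{\mathcal{B}}
\newcommand{\cuts}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\sw}{\mathfrak{m}}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\HMred}{\mathit{HM}^{\mathrm{red}}}

\title{On the treewidth of simply connected $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

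\begin{document}
\maketitle

\begin{abstract}
Many algorithms for triangulated manifolds are fast when the dual graph has small treewidth, that is, when the input is a tree of small pieces. In dimension three the topology of a manifold can rule out such a description. For closed, simply connected, smooth $4$-manifolds topology is no obstacle: up to homeomorphism they are connected sums of five topological manifolds. We show that the smooth structure is an obstacle.

First, no finite set of building blocks produces all closed, simply connected, smooth $4$-manifolds. This settles a case of the building block problem that Freedman left open. Already the smooth surfaces in $\CP^3$ need infinitely many blocks, and they have no triangulations of uniformly bounded treewidth and vertex degree.

Second, for all $n\geq 2$ and $D$ there is a smooth manifold homeomorphic to the elliptic surface $E(n)$ whose triangulations with vertex degrees at most $D$ all have treewidth at least $(2n-7)/6$. Another smooth structure on the same manifold has a triangulation whose pathwidth and vertex degrees are bounded by an absolute constant. The proof rests on a new family of smooth structures on $E(n)$, and in particular on the K3 surface: given any finite set of $3$-manifolds, we find one in which every cut along a member of the set has a negative semidefinite side.
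\end{abstract}

\section{Introduction}
\label{sec:intro}

Dynamic programming makes many questions about a triangulated manifold tractable once the dual graph of the triangulation has bounded treewidth. Examples are the Turaev--Viro invariants of $3$-manifolds \cite{BMS} and, in every dimension, all properties expressible in monadic second-order logic \cite{BD}. One would therefore like to know which manifolds have such triangulations.

In dimension three, Husz\'ar, Spreer and Wagner \cite{HSW} proved that a closed, orientable, irreducible, non-Haken manifold with a triangulation of treewidth $k$ has Heegaard genus at most $18(k+1)$. Together with examples of Agol \cite{Agol}, this shows that no universal bound on the treewidth exists. Later work found a second obstruction in the JSJ decomposition \cite{HS}, and an upper bound in terms of hyperbolic volume \cite{MP}. By contrast, the twin-width can be made at most four in every dimension \cite{BH}.

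A closely related question makes no mention of triangulations. Can all closed manifolds of a given dimension be obtained from finitely many compact \emph{blocks}, by gluing copies of them along boundary components? Freedman \cite{FreedmanWidth} gave a negative answer in dimensions at least four, using manifolds with fundamental group $\Z^k$. He noted that simply connected manifolds would need another method, and he singled out simply connected smooth $4$-manifolds as a case that looks difficult.

Indeed, in that case no invariant of the underlying topological manifold can help. By the theorems of Freedman \cite{Freedman82} and Donaldson \cite{Donaldson}, every closed, simply connected, smooth $4$-manifold is \emph{homeomorphic} to a connected sum of copies of $\CP^2$, $\CPbar$, $S^2\times S^2$ and the two oriented $E_8$-manifolds. So finitely many topological blocks suffice. Any obstruction has to come from the smooth structure, which in this dimension is the same thing as the piecewise linear (PL) structure carried by a triangulation.

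We show that such obstructions exist. The \emph{degree} of a triangulation is the largest number of $4$-simplices meeting at a vertex.

\begin{theorem}
\label{thm:blocks}
There is no finite set of compact smooth $4$-manifolds from which all closed, simply connected, smooth $4$-manifolds can be assembled.
\end{theorem}

\begin{theorem}
\label{thm:exotic}
There is a constant $C$ such that, for all $n\geq 2$ and $D\geq 1$, there are homeomorphic closed, simply connected, smooth $4$-manifolds $X_0$ and $X$ with $b_2=12n-2$ and the following properties.
\begin{enumerate}
\itemsep0em
\item $X_0$ has a triangulation whose pathwidth and degree are at most $C$.
\item Every triangulation of $X$ of degree at most $D$ has treewidth at least $(2n-7)/6$.
\end{enumerate}
\end{theorem}

These are consequences of the next three theorems, whose terminology is explained in Section~\ref{sec:prelims}. The first applies to classical examples.

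\begin{theorem}
\label{thm:canonical}
For every finite set $\blocks$ of blocks and all $k,D$ there is a number $m_0$ with the following property. Let $X$ be a closed, simply connected, symplectic $4$-manifold with $b^+(X)\geq 2$ whose canonical class $K_X$ has nonzero square. If $X$ can be assembled from $\blocks$, or has a triangulation of treewidth at most $k$ and degree at most $D$, then $K_X$ is not divisible by any integer larger than $m_0$.
\end{theorem}

A smooth surface $V_d\subset\CP^3$ of degree $d\geq 5$ is simply connected and has $b^+\geq 2$. Its canonical class is $d-4$ times the hyperplane class, whose square is $d$. Hence only finitely many $V_d$ can be assembled from a given finite set of blocks, which proves Theorem~\ref{thm:blocks}. Likewise, only finitely many $V_d$ have a triangulation within given bounds on treewidth and degree.

The other two theorems follow the plan of \cite{HSW}, with $b^+$ in the role of the Heegaard genus. For a set $\cuts$ of closed $3$-manifolds, call a closed $4$-manifold $X$ \emph{$\cuts$-unsplittable} if in every decomposition $X=A\cup_Y B$ with $Y\in\cuts$ one has $b^+(A)=0$ or $b^+(B)=0$. This property takes the place of being non-Haken.

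\begin{theorem}
\label{thm:bplus}
For all $k,D$ there is a finite set $\cuts_{k,D}$ of closed $3$-manifolds such that the following holds. If a closed, oriented, $\cuts_{k,D}$-unsplittable $4$-manifold $X$ has a triangulation of treewidth at most $k$ and degree at most $D$, then $b^+(X)\leq 6(k+1)$.
\end{theorem}

\begin{theorem}
\label{thm:unsplittable}
For every $n\geq 2$ and every finite set $\cuts$ of closed $3$-manifolds, there is a $\cuts$-unsplittable smooth $4$-manifold homeomorphic to the elliptic surface $E(n)$.
\end{theorem}

Theorem~\ref{thm:unsplittable} is the counterpart of Agol's theorem. It has content even for a single topological manifold, such as the K3 surface $E(2)$. Freedman and Taylor \cite{FT} showed that every orthogonal splitting of the intersection form of a closed, simply connected, smooth $4$-manifold is realized by cutting along a homology $3$-sphere. By Theorem~\ref{thm:unsplittable}, no finite set of homology spheres does this for all smooth structures on the K3 surface. The theorem also yields a second proof of Theorem~\ref{thm:blocks}, and simply connected $4$-manifolds on which every generic Morse function has a complicated level set (Corollary~\ref{cor:morse}).

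\begin{remark}
Theorems~\ref{thm:blocks} and \ref{thm:unsplittable} involve no hypothesis on degrees. In the statements about triangulations $D$ is arbitrary, and the lower bound in Theorem~\ref{thm:exotic} does not depend on it, but the manifold $X$ does. We do not know whether the degree hypothesis can be dropped. Appendix~\ref{app:degree} explains why it appears in dimension four and not in dimension three.
\end{remark}

\paragraph*{Related work.} Gauge theory has been used before to limit what fixed pieces can produce. Yasui \cite{Yasui} used the adjunction inequality, and Tange \cite{Tange} finiteness properties of Floer homology, to show that certain families of smooth structures do not arise by regluing one submanifold. Levine, Lidman and Piccirillo \cite{LLP} distinguish smooth structures by the least rank of the Floer homology of a non-separating hypersurface in a given homology class. Our examples are made by the knot surgery of Fintushel and Stern \cite{FS}. Tori of the form $S^1\times\gamma$ in linearly dependent homology classes were used by McMullen and Taubes \cite{MT} for a different purpose. Finally, Proposition~\ref{prop:sides} below resembles the way in which complicated gluings constrain sweep-outs in \cite{HS}.

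\medskip

Section~\ref{sec:prelims} fixes terminology and states the results from gauge theory that we use. Section~\ref{sec:coverings} introduces tree coverings, which treat blocks and triangulations at the same time. Theorem~\ref{thm:canonical} is proved in Section~\ref{sec:canonical}, Theorems~\ref{thm:bplus} and \ref{thm:exotic} in Section~\ref{sec:bplus}, and Theorem~\ref{thm:unsplittable} in Section~\ref{sec:construction}.

\section{Preliminaries}
\label{sec:prelims}

As in \cite{HSW}, graphs have \emph{nodes} and \emph{arcs}, while triangulations have vertices and edges. Homology and cohomology have real coefficients unless stated otherwise.

\subsection{Graphs}

A \emph{tree decomposition} of a graph $G$ consists of a finite tree $R$ and a \emph{bag} $W_t\subseteq V(G)$ for each node $t$ of $R$. For each node of $G$, the bags containing it must span a nonempty subtree of $R$, and the two ends of each arc of $G$ must lie in a common bag. The \emph{treewidth} of $G$ is the least $k$ for which there is a tree decomposition with all bags of size at most $k+1$. Requiring $R$ to be a path defines the \emph{pathwidth}.

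\subsection{4-Manifolds and their triangulations}

Our general reference is \cite{GS}. From now on $4$-manifolds are smooth, compact and oriented, and closed ones are connected. A PL manifold of dimension at most four has a unique smoothing up to diffeomorphism \cite{Cerf,HM}, and we pass freely between the two categories.

\paragraph*{Cuts and blocks.} Let $X$ be a closed $4$-manifold. For $U\subseteq X$, let $H(U)$ be the image of $H_2(U)$ in $H_2(X)$. Let $b^+(U)$ be the largest dimension of a subspace of $H(U)$ on which the intersection form is positive definite. For submanifolds of codimension zero this is the usual $b^+$. If $U$ and $U'$ are disjoint, then $H(U)$ and $H(U')$ are orthogonal.

A \emph{cut} is a decomposition $X=A\cup_Y B$ into two compact submanifolds of codimension zero which meet in their common boundary $Y$. None of $A$, $B$, $Y$ has to be connected. The cut is \emph{admissible} if $b^+(A)\geq1$ and $b^+(B)\geq 1$.\footnote{The term is borrowed from Ozsv\'ath and Szab\'o \cite{OStriangles}. We do not impose their additional condition on $H^1(Y)$.} Thus $X$ is $\cuts$-unsplittable if it has no admissible cut along a manifold diffeomorphic to a member of $\cuts$.

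A \emph{block} is a compact, connected $4$-manifold. We say that $X$ is \emph{assembled from} a set $\blocks$ of blocks if it is obtained from finitely many copies of members of $\blocks$ by gluing boundary components in pairs. The copies may have either orientation, and the gluing diffeomorphisms are arbitrary.

\paragraph*{Triangulations.} A \emph{triangulation} $\tri$ of $X$ is a finite set of abstract $4$-simplices, called \emph{pentachora}, whose tetrahedral facets are glued in pairs by affine maps so that the quotient is PL homeomorphic to $X$. No face may be identified with itself by a map other than the identity. The result need not be a simplicial complex, but its second barycentric subdivision is one.

The \emph{dual graph} $\Gamma(\tri)$ has a node for each pentachoron and an arc for each gluing. The treewidth and pathwidth of $\tri$ are those of $\Gamma(\tri)$. The \emph{degree} of a vertex is the number of corners of pentachora identified with it, and the degree of $\tri$ is the maximum over all vertices. For a set $S$ of pentachora, $|S|\subseteq X$ denotes their union. All identifications are generated by the gluings, so
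\begin{equation}
\label{eq:star}
\text{the pentachora containing a given point of $X$ span a connected subgraph of $\Gamma(\tri)$.}
\end{equation}

\subsection{Seiberg--Witten invariants}

Let $X$ be closed with $b^+(X)\geq 2$, and fix a homology orientation. Following \cite{KM}, we collect the Seiberg--Witten invariants in the function
\[
\sw(X,h)=\sum_{\spinc}\mathit{SW}_X(\spinc)\,e^{\langle c_1(\spinc),h\rangle},\qquad h\in H_2(X).
\]
The sum runs over the spin$^c$ structures whose moduli space has expected dimension zero. It has finitely many nonzero terms, so $\sw(X,\cdot)$ is real-analytic. By Taubes \cite{Taubes94,Taubes96}, a symplectic $X$ has simple type and its canonical spin$^c$ structure has invariant $\pm1$. If $X$ is also simply connected, then $\sw(X,\cdot)$ is therefore not identically zero.

We use three further results. The first is the adjunction inequality, which we need for self-intersection numbers of either sign.

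\begin{theorem}[Kronheimer--Mrowka \cite{KMgenus}, Morgan--Szab\'o--Taubes \cite{MST}, Ozsv\'ath--Szab\'o \cite{OSthom}]
\label{thm:adjunction}
Let $X$ be a closed symplectic $4$-manifold with $b^+(X)\geq2$. Every smoothly embedded, closed, connected, oriented surface $F\subset X$ of genus $g(F)\geq1$ satisfies
\[
|\langle K_X,[F]\rangle|+[F]\cdot[F]\leq 2g(F)-2 .
\]
\end{theorem}

\paragraph*{Knot surgery.} Let $T\subset X$ be a torus with a neighborhood $T\times D^2$, and let $J\subset S^3$ be a knot with exterior $M_J$. Remove $T\times D^2$ and glue in $S^1\times M_J$, by any diffeomorphism of the boundaries that is compatible with the orientations and takes the longitude of $J$ to the meridian of $T$. Call the result $X_J$. Collapsing $M_J$ onto a solid torus gives a map $X_J\to X$ of degree one. It induces an isomorphism on integral homology that preserves the intersection form, and we use it to identify $H_2(X_J)$ with $H_2(X)$.

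\begin{theorem}[Fintushel--Stern \cite{FS}, Taubes \cite{Taubes01}\footnote{In \cite{FS} there are additional hypotheses on $T$, which the gluing theorem of \cite{Taubes01} makes unnecessary. The formula is stated in the present generality in \cite[Section 1]{JZ}.}]
\label{thm:knotsurgery}
Suppose that $b^+(X)\geq2$ and $[T]\neq0$ in $H_2(X)$. Let $\Delta_J$ be the symmetrized Alexander polynomial of $J$. Then, up to an overall sign,
\[
\sw(X_J,h)=\Delta_J\bigl(e^{2[T]\cdot h}\bigr)\,\sw(X,h).
\]
\end{theorem}

\paragraph*{The pairing formula.} A real $1$-cycle $\eta$ in a closed, connected, oriented $3$-manifold $Y$ determines a local coefficient system $\Gamma_\eta$ with fiber $\R$. Let $\HMred(Y;\Gamma_\eta)$ be the reduced monopole Floer homology with these coefficients, summed over all spin$^c$ structures.

\begin{theorem}[Kronheimer--Mrowka, Sections 3.5--3.7 and 27 of \cite{KM}]
\label{thm:pairing}
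Let $X=A\cup_Y B$ be an admissible cut with $Y=\partial A$ connected, and let $\eta$ be a real $1$-cycle in $Y$. Each real $2$-chain $\nu_A$ in $A$ with $\partial\nu_A=\eta$ determines a vector $\psi_A(\nu_A)\in\HMred(Y;\Gamma_\eta)$. Each real $2$-chain $\nu_B$ in $B$ with $\partial\nu_B=-\eta$ determines a linear functional $\psi_B(\nu_B)$ on the same space. They satisfy
\[
\sw\bigl(X,[\nu_A+\nu_B]\bigr)=\bigl\langle\psi_B(\nu_B),\psi_A(\nu_A)\bigr\rangle .
\]
\end{theorem}

We measure the complexity of $Y$ by
\[
r(Y)=\sup_\eta\ \dim_\R\HMred(Y;\Gamma_\eta).
\]
This number is finite, as we check in Appendix~\ref{app:rank}.

\section{Tree coverings of 4-manifolds}
\label{sec:coverings}

\begin{definition}
A \emph{tree covering} of a closed $4$-manifold $X$ consists of a finite tree $R$ and, for each node $t$, a compact subpolyhedron $X_t\subseteq X$. For every $x\in X$, the nodes $t$ with $x\in X_t$ must span a nonempty subtree of $R$. For an arc $\{t,u\}$ of $R$, we write $X_{t|u}$ for the union of the sets $X_s$ over all nodes $s$ on the same side of this arc as $t$.
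\end{definition}

\begin{example}[Blocks]
\label{ex:blocks}
Suppose that $X$ is simply connected and assembled from blocks. Every closed, connected hypersurface separates $X$, so the graph recording the gluings is a tree. The blocks form a tree covering. Each arc $\{t,u\}$ gives a cut of $X$, with sides $X_{t|u}$ and $X_{u|t}$, along a boundary component of a block.
\end{example}

\begin{example}[Triangulations]
\label{ex:tri}
Let $(R,\{W_t\})$ be a tree decomposition of $\Gamma(\tri)$. Then the sets $X_t=|W_t|$ form a tree covering. Indeed, the subtrees of $R$ belonging to two adjacent pentachora intersect. By \eqref{eq:star}, the union of the subtrees belonging to the pentachora that contain a point $x$ is therefore connected.
\end{example}

The next lemma is the only place where we use a bound on the degree.

\begin{lemma}
\label{lem:finite}
For all $k,D$ there are a finite set $\blocks_{k,D}$ of compact $4$-manifolds and a finite set $\cuts_{k,D}$ of closed $3$-manifolds with the following property. If in Example~\ref{ex:tri} the degree of $\tri$ is at most $D$ and all bags have size at most $k+1$, then
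\begin{enumerate}
\itemsep0em
\item a regular neighborhood of each $X_t$ is diffeomorphic to a member of $\blocks_{k,D}$, and
\item the boundary of a regular neighborhood of each $X_{t|u}$ is diffeomorphic to a member of $\cuts_{k,D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tri^*$ be the fourth barycentric subdivision of $\tri$. For any set $S$ of pentachora, the closed simplices of $\tri^*$ that meet $|S|$ form a regular neighborhood of $|S|$ \cite[Chapter 3]{RS}. We use these neighborhoods.

The set $X_t$ contains at most $5(k+1)$ vertices of $\tri$, so at most $5(k+1)D$ pentachora meet $X_t$. Together they contain a number of simplices of $\tri^*$ that is bounded in terms of $k$ and $D$. They contain the neighborhood of $X_t$. Only finitely many PL manifolds can be triangulated with a bounded number of simplices, so the first assertion follows.

Every simplex in the boundary of the neighborhood of $X_{t|u}$ lies in a pentachoron $\sigma$ which meets $X_{t|u}$ but is not contained in it. Then $\sigma$ belongs to a bag on the side of $u$. A point of $\sigma\cap X_{t|u}$ is thus covered by sets on both sides of the arc $\{t,u\}$, and so it lies in $X_t$. Hence $\sigma$ is again one of the pentachora meeting $X_t$, and the second assertion follows in the same way.
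\end{proof}

\section{An obstruction from the canonical class}
\label{sec:canonical}

The proof of Theorem~\ref{thm:canonical} compares two facts. A class of nonzero square must be visible on a single set of any tree covering. On the other hand, a highly divisible canonical class vanishes on all surfaces of small genus and small self-intersection. The first fact is a form of the cup product argument of Lusternik and Schnirelmann.

\begin{lemma}
\label{lem:cup}
Let $(R,\{X_t\})$ be a tree covering of $X$. If $a\in H^2(X)$ restricts to zero on every $X_t$, then $a\smile a=0$.
\end{lemma}

\begin{proof}
Regard $R$ as a $1$-complex, and let $Z\subseteq X\times R$ be the union of the sets $X_t\times\{t\}$ for all nodes $t$ and $(X_t\cap X_u)\times[t,u]$ for all arcs $\{t,u\}$. The projection $Z\to X$ is a homotopy equivalence. This follows by induction on the size of $R$: if $t$ is a leaf with neighbor $u$, then $X_t$ meets the union of the other sets exactly in $X_t\cap X_u$, and $Z$ replaces this gluing by a double mapping cylinder.

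Let $U_0\subseteq Z$ be the part lying over the complement of the midpoints of the arcs, and $U_1$ the part lying over the complement of the nodes. These open sets cover $Z$. They deformation retract to the disjoint union of the $X_t$ and to the disjoint union of the $X_t\cap X_u$, respectively. So the pullback of $a$ vanishes on both, and lifts to $H^2(Z,U_0)$ and to $H^2(Z,U_1)$. Its square then lifts to $H^4(Z,U_0\cup U_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
In the interior of each member of $\blocks\cup\blocks_{k,D}$, choose finitely many smoothly embedded, closed, connected, oriented surfaces whose classes span its second homology. After adding trivial handles, they all have positive genus. Let $m_0$ be an upper bound for $2g(F)+|[F]\cdot[F]|$ over all chosen surfaces $F$. It does not depend on the orientations of the blocks.

Let $X$ be as in the theorem, and suppose that $K_X=ma$ with $a\in H^2(X;\Z)$ and $m\geq1$. By Examples~\ref{ex:blocks} and \ref{ex:tri} and Lemma~\ref{lem:finite}, $X$ has a tree covering in which each $X_t$ lies in a submanifold diffeomorphic to a member of $\blocks\cup\blocks_{k,D}$. Since $a\smile a\neq0$, Lemma~\ref{lem:cup} shows that $a$ is nonzero on one of these submanifolds. Hence $\langle a,[F]\rangle$ is a nonzero integer for a copy $F\subset X$ of one of the chosen surfaces. Theorem~\ref{thm:adjunction} now gives
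\[
m\leq|\langle K_X,[F]\rangle|\leq 2g(F)-2-[F]\cdot[F]\leq m_0. \qedhere
\]
\end{proof}

\section{An obstruction from admissible cuts}
\label{sec:bplus}

Here we prove Theorem~\ref{thm:bplus} and derive the consequences of Theorem~\ref{thm:unsplittable}, whose proof is independent of this section. The main step is the following statement. Its proof orients the arcs of a tree, as in the theory of tangles \cite{RobSey}.

\begin{prop}
\label{prop:sink}
Let $(R,\{X_t\})$ be a tree covering of $X$. Suppose that for every arc $\{t,u\}$ we have $b^+(X\setminus X_{t|u})=0$ or $b^+(X\setminus X_{u|t})=0$. Then $b^+(X)\leq b_2(X_t)$ for some node $t$.
\end{prop}

\begin{proof}
Orient every arc $\{t,u\}$ towards an end $t$ with $b^+(X\setminus X_{t|u})=0$. A finite tree has a node $t$ at which no arc points outwards.

If $x\notin X_t$, then the subtree of nodes whose sets contain $x$ lies in exactly one component of $R-t$. So $X\setminus X_t$ is the disjoint union of the open sets $X\setminus X_{t|u}$, where $u$ runs over the neighbors of $t$. It follows that $H(X\setminus X_t)$ is a sum of pairwise orthogonal, negative semidefinite subspaces, and is itself negative semidefinite. Its codimension in $H_2(X)$ is therefore at least $b^+(X)$. By the exact sequence of the pair and Poincar\'e--Lefschetz duality, this codimension is at most
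\[
\dim H_2(X,X\setminus X_t)=\dim H^2(X_t)=b_2(X_t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bplus}]
Let $\cuts_{k,D}$ be the set from Lemma~\ref{lem:finite}. Take a tree decomposition of $\Gamma(\tri)$ with bags of size at most $k+1$, and the tree covering of Example~\ref{ex:tri}.

For an arc $\{t,u\}$, let $A$ be a regular neighborhood of $X_{t|u}$, and let $B$ be the closure of its complement. This is a cut along a member of $\cuts_{k,D}$, so $b^+(A)=0$ or $b^+(B)=0$. Now $X\setminus X_{u|t}$ is contained in $A$, and $X\setminus X_{t|u}$ deformation retracts onto $B$. Thus Proposition~\ref{prop:sink} applies, and $b^+(X)\leq b_2(|W_t|)$ for some bag $W_t$.

For a single $4$-simplex, the space of $2$-chains modulo boundaries has dimension $10-4=6$. The space of cellular $2$-chains of $|W_t|$ modulo boundaries is a quotient of a sum of at most $k+1$ such spaces, and it contains $H_2(|W_t|)$. Hence $b_2(|W_t|)\leq6(k+1)$.
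\end{proof}

Recall that $E(n)$ is simply connected, with $b_2=12n-2$ and $b^+=2n-1$. Its intersection form is even exactly when $n$ is even \cite[Chapter 3]{GS}.

\begin{proof}[Proof of Theorem~\ref{thm:exotic} assuming Theorem~\ref{thm:unsplittable}]
Let $X$ be homeomorphic to $E(n)$ and unsplittable for the finite set $\bigcup_{k\leq n}\cuts_{k,D}$. Consider a triangulation of $X$ of degree at most $D$ and treewidth $k$. If $k\leq n$, then Theorem~\ref{thm:bplus} gives $2n-1\leq 6(k+1)$, that is, $k\geq(2n-7)/6$. If $k>n$, this inequality is trivial.

For odd $n$, let $X_0$ be the connected sum of $2n-1$ copies of $\CP^2$ and $10n-1$ copies of $\CPbar$. For even $n$, let it be the connected sum of $n/2$ copies of the K3 surface and $n/2-1$ copies of $S^2\times S^2$. By \cite{Freedman82}, $X_0$ is homeomorphic to $E(n)$.

For each of the four possible summands, fix a simplicial triangulation with two disjoint pentachora. Arrange the summands in a row. Join consecutive ones by deleting one of these pentachora from each and gluing along the resulting boundaries. Every vertex then belongs to at most two summands, so the degree is bounded by an absolute constant. The unions of two consecutive summands are the bags of a path decomposition, so the same is true of the pathwidth.
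\end{proof}

The same argument applies to decompositions that do not come from triangulations.

\begin{cor}
\label{cor:morse}
For every finite set $\cuts$ of closed $3$-manifolds and every number $b$, there is a closed, simply connected $4$-manifold $X$ with the following properties.
\begin{enumerate}
\itemsep0em
\item If $X$ is assembled from blocks whose boundary components all lie in $\cuts$, then one of the blocks has $b_2>b$.
\item Every Morse function on $X$ with distinct critical values has a nonempty regular level set that is not in $\cuts$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose $n\geq2$ such that $2n-1$ exceeds both $b$ and $b_2(Y)+1$ for all $Y\in\cuts$. Let $X$ be given by Theorem~\ref{thm:unsplittable}. The first property follows from Example~\ref{ex:blocks} and Proposition~\ref{prop:sink}.

Suppose that a Morse function violates the second. Cut $X$ along one regular level between each two consecutive critical values. The resulting slabs form a tree covering over a path, to which Proposition~\ref{prop:sink} applies. But each slab is a ball, or is obtained from $Y\times[0,1]$ with $Y\in\cuts$ by attaching one handle. So every slab has $b_2<2n-1=b^+(X)$, a contradiction.
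\end{proof}

The first part of the corollary strengthens Theorem~\ref{thm:blocks}: even infinitely many blocks do not suffice if they have bounded $b_2$ and finitely many types of boundary components.

\section{4-Manifolds without simple admissible cuts}
\label{sec:construction}

It remains to prove Theorem~\ref{thm:unsplittable}. We establish the following quantitative form of it.

\begin{theorem}
\label{thm:rank}
For all $n\geq2$ and $N\geq1$ there is a smooth manifold $X_{n,N}$ homeomorphic to $E(n)$ such that every admissible cut of $X_{n,N}$ along a connected $3$-manifold $Y$ has $r(Y)>N$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:unsplittable} assuming Theorem~\ref{thm:rank}]
For each member of $\cuts$, form the connected sum of its components, with all possible choices of orientations. This gives finitely many connected, oriented $3$-manifolds. Let $N\geq1$ be an upper bound for $r$ on them.

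Suppose that $X_{n,N}=A\cup_Y B$ is an admissible cut with $Y\in\cuts$. If $Y$ is disconnected, there is an embedded path which joins two different components of $Y$ and whose interior misses $Y$. Say that it lies in $A$. Remove a tubular neighborhood of the path from $A$ and add it to $B$. This replaces the two components by their connected sum. Surfaces in $A$ can be pushed off the path, so the new cut is still admissible. By repeating this step we reach an admissible cut along one of the connected manifolds above, which contradicts Theorem~\ref{thm:rank}.
\end{proof}

The idea behind Theorem~\ref{thm:rank} is this. After surgery on a torus with a sufficiently complicated knot, the class of the torus is orthogonal to one side of every simple admissible cut. We perform such surgeries on many tori, whose classes are in general position. One side of the cut is then orthogonal to so many of them that it has no room for a class of positive square.

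We begin with an elementary lemma.

\begin{lemma}
\label{lem:wronskian}
Let $f\colon\R^2\to\R$ be real-analytic and not identically zero, and suppose that the functions $f(\cdot,y)$, $y\in\R$, span a space of finite dimension $r$. If for some $c\in\R$ the derivatives $\partial_x^jf$, $0\leq j<N$, vanish on the line $x+y=c$, then $N<r$.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_r$ be a basis of this space. These functions are analytic and linearly independent, so their Wronskian is not identically zero. The set of $y$ for which $f(\cdot,y)$ is not the zero function is open and nonempty. If $N\geq r$, then for every such $y$ the function $f(\cdot,y)$ is a nontrivial combination of the $u_i$ with a zero of order at least $r$ at $c-y$. So the Wronskian vanishes at $c-y$. It thus vanishes on a nonempty open set, and hence everywhere. This is a contradiction.
\end{proof}

Let $\Delta(z)=-z+3-z^{-1}$ be the Alexander polynomial of the figure-eight knot. What matters is that it has a positive real root $z_0=(3+\sqrt5)/2$.

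\begin{prop}
\label{prop:sides}
Let $X$ be a closed $4$-manifold with $b^+(X)\geq2$, and let $\tau\in H_2(X)$. Suppose that $\sw(X,\cdot)$ is not identically zero and that
\[
\sw(X,h)=\Delta\bigl(e^{2\tau\cdot h}\bigr)^N\,G(h)
\]
for a real-analytic function $G$. If $X=A\cup_Y B$ is an admissible cut with $Y$ connected and $r(Y)\leq N$, then $\tau$ is orthogonal to $H(A)$ or to $H(B)$.
\end{prop}

\begin{proof}
Suppose not. Then there are real $2$-cycles $\alpha$ in $A$ and $\beta$ in $B$ with $\tau\cdot[\alpha]=\tau\cdot[\beta]=1$. Choose $h$ with $\sw(X,h)\neq0$, and set
\[
f(x,y)=\sw\bigl(X,\,h+x[\alpha]+y[\beta]\bigr).
\]
This function is real-analytic, and $f(0,0)\neq0$.

Represent $h$ by a cycle $\nu_A+\nu_B$, where $\nu_A$ is a chain in $A$ and $\nu_B$ is a chain in $B$. Then $\eta=\partial\nu_A=-\partial\nu_B$ is a cycle in $Y$. Adding multiples of $\alpha$ to $\nu_A$ and of $\beta$ to $\nu_B$ does not change $\eta$. So Theorem~\ref{thm:pairing} gives
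\[
f(x,y)=\bigl\langle\psi_B(\nu_B+y\beta),\,\psi_A(\nu_A+x\alpha)\bigr\rangle,
\]
with all pairings taken in the single vector space $\HMred(Y;\Gamma_\eta)$. Every function $f(\cdot,y)$ is thus a linear combination of the coordinates of $x\mapsto\psi_A(\nu_A+x\alpha)$ in a fixed basis. Hence these functions span a space of dimension at most $r(Y)$.

On the other hand, $f(x,y)$ is the product of $\Delta(e^{2(\tau\cdot h+x+y)})^N$ and an analytic function. It therefore vanishes to order at least $N$ along the line $x+y=\frac12\log z_0-\tau\cdot h$. Lemma~\ref{lem:wronskian} yields $N<r(Y)$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We first recall the Kummer-type description of $E(n)$, see \cite[Sections 3.2 and 7.3]{GS}. Let $\Sigma$ be a closed, oriented surface of genus $n-1$, and let $\iota$ be a hyperelliptic involution of $\Sigma$. It has $2n$ fixed points and acts as $-1$ on $H_1(\Sigma)$. With $S^1=\R/\Z$, define involutions of $P=S^1\times\Sigma$ and of $S^1\times P$ by
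\[
\rho(\theta,w)=(-\theta,\iota(w))\qquad\text{and}\qquad\hat\rho(\phi,p)=(-\phi,\rho(p)).
\]
The quotient $Q=(S^1\times P)/\hat\rho$ has $8n$ singular points, and $E(n)$ is obtained by resolving each of them with a sphere of square $-2$. It is a simply connected K\"ahler surface. The projection to $\Sigma/\iota=S^2$ is an elliptic fibration, whose fiber over the image of a fixed point of $\iota$ is a tree of five spheres. Choose such a fixed point $w_0$, and let $\lambda=S^1\times\{w_0\}\subset P$.

\paragraph*{Construction of the manifold.} Choose a basis of $H_1(P;\Z)\cong\Z^{2n-1}$. For $1\leq i\leq4n-3$, let $\gamma_i\subset P$ be a knot in the class
\[
(1,\,i,\,i^2,\,\ldots,\,i^{2n-2}).
\]
By the Vandermonde determinant, any $2n-1$ of these classes are linearly independent. By general position in the $3$-manifold $P$, we may assume that $\lambda$ and all the curves $\gamma_i$ and $\rho(\gamma_i)$ are pairwise disjoint. In particular, no $\gamma_i$ contains a fixed point of $\rho$.

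Choose tubular neighborhoods $U_i$ of the $\gamma_i$ such that $\lambda$ and all the $U_i$ and $\rho(U_i)$ are still pairwise disjoint. The sets $S^1\times U_i$ then embed disjointly in the smooth part of $Q$, and hence in $E(n)$. Their cores $T_i=S^1\times\gamma_i$ are disjoint tori with trivial normal bundles. Write $\tau_i=[T_i]\in H_2(E(n))$.

Let $J$ be the connected sum of $N$ figure-eight knots, so that $\Delta_J=\Delta^N$. We define $X=X_{n,N}$ by performing knot surgery with $J$ on every $T_i$. Fix a point $p_i\in\partial U_i$. We choose the gluing so that
\begin{itemize}
\itemsep0em
\item the longitude of $J$ goes to the meridian of $\gamma_i$, which is a meridian of $T_i$,
\item the meridian of $J$ goes to the circle $S^1\times\{p_i\}$, and
\item the circle factor of $S^1\times M_J$ goes to a parallel of $\gamma_i$, directed so that the orientations match.
\end{itemize}

\medskip
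\noindent{\bf Claim 1.} Any $2n-1$ of the classes $\tau_i$ span an isotropic subspace of dimension $2n-1$.

\smallskip
\noindent{\itshape Proof of Claim 1.} The tori are disjoint and have square zero, so their span is isotropic. The involution $\hat\rho$ acts as $-1$ on both $H_1(S^1)$ and $H_1(P)$, so it fixes the subspace $H_1(S^1)\otimes H_1(P)$ of $H_2(S^1\times P)$ pointwise. By the transfer, this subspace injects into $H_2(Q)$. The map $E(n)\to Q$ sends $\tau_i$ to the image of $[S^1]\otimes[\gamma_i]$. Hence a linear relation among the $\tau_i$ gives the same relation among the $[\gamma_i]$, and the claim follows.

\medskip
\noindent{\bf Claim 2.} The manifold $X$ is homeomorphic to $E(n)$.

\smallskip
\noindent{\itshape Proof of Claim 2.} Let $Z$ be the complement in $E(n)$ of the interiors of the $S^1\times U_i$. Since $E(n)$ is simply connected, $\pi_1(Z)$ is normally generated by the meridians of the $T_i$.

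The singular fiber over the image of $w_0$ lies in the interior of $Z$, and so does a small regular neighborhood of it. This neighborhood is simply connected. It contains the circle $S^1\times\{p\}$ for every $p\in P\setminus\lambda$ sufficiently close to $\lambda$. Join $p_i$ to such a point $p$ by a path which avoids the fixed points of $\rho$ and the interiors of all $U_j$ and $\rho(U_j)$. Moving the circle along this path shows that $S^1\times\{p_i\}$ is null-homotopic in $Z$.

So the meridian of each copy of $J$ is trivial in $\pi_1(X)$. A knot group is normally generated by its meridian, and thus each copy of $\pi_1(M_J)$ has trivial image in $\pi_1(X)$. In particular the longitudes are trivial. These are the meridians of the $T_i$, so $\pi_1(Z)$ has trivial image as well. The circle factors of the pieces $S^1\times M_J$ are represented by curves in $Z$. By van Kampen's theorem, $X$ is simply connected. It is smooth and has the same intersection form as $E(n)$, so the claim follows from \cite{Freedman82}.

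\paragraph*{Bounding the rank of a cut.} By Claim 1, every $\tau_i$ is nonzero. We may therefore apply Theorem~\ref{thm:knotsurgery} to the tori one after another. With $H_2(X)$ identified with $H_2(E(n))$, we obtain
\[
\sw(X,h)=\pm\,\sw(E(n),h)\prod_{i=1}^{4n-3}\Delta\bigl(e^{2\tau_i\cdot h}\bigr)^N .
\]
All factors are analytic. None is identically zero, since $E(n)$ is a simply connected K\"ahler surface with $b^+\geq3$. Hence $\sw(X,\cdot)$ is not identically zero, and each $\tau_i$ satisfies the hypothesis of Proposition~\ref{prop:sides}.

Suppose now that $X=A\cup_Y B$ is an admissible cut with $Y$ connected and $r(Y)\leq N$. Each of the $4n-3$ classes $\tau_i$ is orthogonal to $H(A)$ or to $H(B)$. So $2n-1$ of them are orthogonal to the same side, say to $H(B)$. By Claim 1 they span an isotropic subspace $I$ of dimension $2n-1=b^+(X)$.

Since the cut is admissible, $H(B)$ contains a class $v$ with $v\cdot v>0$, and $I$ lies in its orthogonal complement $v^\perp$. The form on $v^\perp$ is nondegenerate and has positive index $b^+(X)-1$. Its isotropic subspaces therefore have dimension at most $b^+(X)-1$. This contradiction proves the theorem.
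\end{proof}

\appendix

\section{A uniform bound on reduced Floer homology}
\label{app:rank}

The cycle $\eta$ in the proof of Proposition~\ref{prop:sides} depends on the way in which $Y$ is embedded. This is why we need a bound that holds for all $\eta$ at once. It follows from the argument by which Kronheimer and Mrowka show that reduced Floer homology has finite rank \cite[Section 22.2]{KM}.

\begin{lemma}
For every closed, connected, oriented $3$-manifold $Y$, the number $r(Y)$ is finite.
\end{lemma}

\begin{proof}
By definition, $\HMred(Y;\Gamma_\eta)$ is the image of the map on homology induced by a chain map $j\colon\check C\to\hat C$. The complex $\check C$ is generated by the irreducible and the boundary-stable critical points, and $\hat C$ by the irreducible and the boundary-unstable ones. The local system enters the coefficients of the differentials and of $j$. It affects neither the generators nor their gradings \cite[Section 22.6]{KM}.

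Fix a metric on $Y$. For all but finitely many spin$^c$ structures the unperturbed equations have no solutions, and both complexes are zero \cite[Proposition 3.1.1]{KM}. For each of the remaining spin$^c$ structures $\spinc$, fix a small admissible perturbation.

If $c_1(\spinc)$ is not torsion, there are no reducible critical points. Both complexes then have the same finite set of generators, whose size bounds the rank of $j$.

If $c_1(\spinc)$ is torsion, both complexes are $\Z$-graded, with finitely many generators in each degree. The degrees occurring in $\check C$ are bounded below, those occurring in $\hat C$ are bounded above, and $j$ is homogeneous. So $j$ vanishes outside a finite range of degrees that does not depend on $\eta$. The number of generators of $\check C$ in this range bounds the rank of $j$.

The sum of these finitely many bounds is an upper bound for $r(Y)$.
\end{proof}

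\section{The role of the degree}
\label{app:degree}

\paragraph*{Dimension three vs.\ dimension four.} Divide the tetrahedra of a triangulated $3$-manifold into two groups that share $k$ triangles. The surface separating the groups has genus $O(k)$, whatever the degrees of the vertices are \cite{HSW}. The analogue of the second part of Lemma~\ref{lem:finite} thus needs no bound on the degree.

In dimension four the link of a vertex is a $3$-sphere. Near a vertex shared by two groups of pentachora, the separating hypersurface contains a piece of this sphere. The boundary of the piece has bounded genus, but it may be knotted. For instance, the piece may be a knot exterior. A bound on the degree is what limits this knotting. Our arguments leave open whether simply connected $4$-manifolds have triangulations of uniformly bounded treewidth when arbitrarily large degrees are allowed. They also leave open whether a single topological $4$-manifold can have smooth structures that together require infinitely many blocks.

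\paragraph*{A single graph parameter.} The two hypotheses on $\tri$ can be merged using \emph{congestion} (also called carving width), the parameter advocated in \cite{HSW}. Let $I(\tri)$ be the bipartite graph whose nodes are the vertices and the pentachora of $\tri$, with one arc for each corner of a pentachoron. If $\tri$ has degree $D$, then $I(\tri)$ has maximum degree $\max\{5,D\}$.

Given a tree decomposition of $\Gamma(\tri)$, add to each bag the vertices of its pentachora. By \eqref{eq:star}, this gives a tree decomposition of $I(\tri)$ with bags at most six times as large. Conversely, given a tree decomposition of $I(\tri)$, replace each vertex in a bag by the pentachora containing it. This gives a tree decomposition of $\Gamma(\tri)$ with bags at most $D$ times as large.

By Bienstock's inequalities \cite{Bienstock}, a family of such graphs has bounded congestion exactly when it has bounded treewidth and bounded maximum degree. Theorem~\ref{thm:canonical} therefore implies that the least congestion of $I(\tri)$, over \emph{all} triangulations $\tri$ of the surface $V_d\subset\CP^3$, tends to infinity with $d$.

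\end{document}
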